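\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bookmark}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restated}{Theorem~\ref{thr:explicit}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pack}{\chi_\ell^\star}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Packing colourings in chordal graphs and\\ the list packing number for bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent=0cm
\parskip=3pt

\maketitle

\begin{abstract}
A list-packing of a graph is a collection of proper list-colourings that together use every colour of every list exactly once. A graph of treewidth $d$ can be coloured greedily from lists of size $d+1$, but the best known bound guaranteeing a list-packing was $2d-1$.

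We show that the factor two can be removed: the largest list packing number of a graph of treewidth $d$ is $(1+o(1))d$. Equivalently, the list packing number of a chordal graph is asymptotic to its chromatic number. The obstructions to extending a packing are generalised Latin squares, and we avoid them by a counting argument. The analogous statement for correspondence packing is known to be false.
\end{abstract}

\section{Introduction}

List colouring goes back to Vizing~\cite{Viz76} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT80}. In general, lists can make colouring much harder, but for chordal graphs they make no difference: the greedy algorithm succeeds as soon as the list size equals the clique number. Consequently, lists of size $d+1$ suffice for every graph of treewidth $d$. Here we ask how much longer the lists must be if we want a \emph{packing}, that is, a collection of proper colourings that together use each colour of each list exactly once. Definitions are collected in Subsection~\ref{subsec:def}.

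Such questions come up when resources are shared on a rota. Suppose that researchers visit a laboratory for various periods, with at most $d+1$ of them present at any moment. Each visitor names $k$ instruments and is to receive a fixed schedule, which assigns these instruments to the $k$ time slots of the day. Visitors whose stays overlap may not have the same instrument in the same slot. The overlaps form an interval graph, and a valid set of schedules is a list-packing of this graph. How large must $k$ be for such schedules to always exist?

Following a suggestion in~\cite{AFH96}, the list packing number $\pack$ and its correspondence analogue $\chi_c^\star$ were introduced by Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK}. They proved that $\pack(G)\le\chi_c^\star(G)\le 2d$ for every $d$-degenerate graph $G$, and hence for every graph of treewidth $d$. For correspondence packing this is sharp, because $\chi_c^\star(K_{d,n})=2d$ for large $n$. Cambie and H\"am\"al\"ainen~\cite{CH} estimated how large $n$ has to be.

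For list packing, the right bound has remained unclear. Cambie and Cames van Batenburg~\cite{CC} showed that a fractional relaxation of $\pack$ is at most the pathwidth plus one, and left the corresponding problem for treewidth open. Kashima, Maezawa and Zhu~\cite{KMZ} studied the maximum $t(d)$ of $\pack(G)$ over all graphs $G$ of treewidth at most $d$, and proved that
$$d+2\le t(d)\le 2d-1 \qquad\text{for } d\ge 3.$$
To our knowledge these are the best previous bounds, and they leave a factor of two undecided. Our main result is that the lower bound is asymptotically correct.

\begin{theorem}\label{thr:main}
For all sufficiently large $d$, every graph $G$ of treewidth at most $d$ satisfies
$$\pack(G)\le d+500\,\frac{d\log\log d}{\log d}.$$
In particular, $t(d)=(1+o(1))d$.
\end{theorem}

In~\cite{CCDK}, the possibility was raised that $\pack(G)$ is asymptotic to the list chromatic number $\chi_\ell(G)$. Theorem~\ref{thr:main} shows that this holds within the class of chordal graphs.

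\begin{corollary}\label{cor:chordal}
Chordal graphs $G$ satisfy $\pack(G)=(1+o(1))\chi(G)=(1+o(1))\chi_\ell(G)$ as $\chi(G)\to\infty$.
\end{corollary}

Both statements are deduced in Section~\ref{sec:asymptotics} from the following explicit version, which we prove in Section~\ref{sec:chordal}. Note that there is no restriction on the number of vertices.

\begin{theorem}\label{thr:explicit}
Let $T\ge 24$ and $m\ge T^{80T}$ be integers. Then every chordal graph $G$ with $\omega(G)\le T^2m$ satisfies $\pack(G)\le T(T+4)m$.
\end{theorem}

Our starting point is the obstruction studied in~\cite{CH}. There, Hall's theorem identifies the partial packings that fail to extend to a vertex as those containing a Latin square. These are counted, and vertices are added one at a time, each chosen by averaging so as to destroy its share of the surviving partial packings. We have to avoid the same kind of obstruction: we keep a weighted count of potential obstructions, and order each list so that this count stays small. As in~\cite{KMZ}, the invariant is imposed on the cliques of a chordal graph.

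Two further ingredients are borrowed. The exponential weights are in the tradition of Erd\H{o}s and Selfridge~\cite{ES73}. The rule that each colour chooses uniformly among the positions still available to it comes from online bipartite edge colouring~\cite{BSVW}, see also~\cite{CPW}. In that setting the number of vertices is bounded in terms of the degree. Our graphs may be arbitrarily large, so most of the work goes into showing that errors do not build up.

Section~\ref{sec:rounding} deals with the choice at a single vertex, and Section~\ref{sec:errors} with the errors that are passed on from one vertex to the next. We do not determine $t(d)$ exactly, and we discuss what remains open in Section~\ref{sec:conc}.

\subsection{Definitions, preliminaries and notation}\label{subsec:def}

Graphs are finite and simple. We write $[k]=\{1,\ldots,k\}$ and $z^+=\max\{z,0\}$, and logarithms are natural. A \emph{$k$-list-assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colours. An \emph{$L$-packing} consists of proper colourings $c_1,\ldots,c_k$ such that $\{c_1(v),\ldots,c_k(v)\}=L(v)$ for every $v$. The \emph{list packing number} $\pack(G)$ is the least $k$ for which an $L$-packing exists for every $k$-list-assignment $L$. The correspondence parameters $\chi_c$ and $\chi_c^\star$ are mentioned only for comparison; see~\cite{CCDK} for their definitions.

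Given an ordering of the vertices, $N^-(v)$ denotes the set of neighbours of $v$ that precede it. A graph is \emph{chordal} if it has a \emph{simplicial ordering}, which is one in which every $N^-(v)$ is a clique. Greedy colouring then gives $\chi(G)=\chi_\ell(G)=\omega(G)$, where $\omega$ is the clique number. A graph has \emph{treewidth} at most $d$ if it is a spanning subgraph of a chordal graph with clique number at most $d+1$.

For chordal graphs it is enough to consider a small palette. A similar reduction appears in~\cite{FFL}.

\begin{lemma}\label{lem:palette}
Let $G$ be chordal with $\omega(G)\le k$. If $G$ has an $L$-packing for every $k$-list-assignment $L$ whose lists are contained in $[k^2]$, then $\pack(G)\le k$.
\end{lemma}

\begin{proof}
Let $L$ be any $k$-list-assignment. Along a simplicial ordering, we construct injections $\phi_v\colon L(v)\to[k^2]$ such that, for each edge $uv$, we have $\phi_u(x)=\phi_v(y)$ if and only if $x=y$. As $N^-(v)$ is a clique, the maps $\phi_u$ with $u\in N^-(v)$ are restrictions of a single injection, defined on at most $(k-1)k$ colours. Extend this injection to the colours of $L(v)$, and let $\phi_v$ be its restriction to $L(v)$. A packing for the lists $\phi_v(L(v))$ pulls back to an $L$-packing.
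\end{proof}

From now on $k\ge3$ and all lists are contained in $[k^2]$. A \emph{cell} is a pair $(i,x)\in[k]\times[k^2]$, where $i$ is its \emph{row} and $x$ is its \emph{column}. Rows correspond to colourings and columns to colours. A \emph{matching} is a set of cells with at most one cell in each row and column. An $L$-packing is thus a choice, for every vertex $v$, of a matching $\sigma_v\subseteq[k]\times L(v)$ of size $k$, such that adjacent vertices have disjoint matchings. A \emph{selection} is a set with exactly one cell in each of the $k^2$ columns.

A \emph{rectangle} is a set $J\times C$ with $J\subseteq[k]$, $C\subseteq[k^2]$ and $|C|\le k$. The family $\cR$ of rectangles satisfies $|\cR|\le 2^k(k^2+1)^k\le k^{3k}$. For a real function $X$ on the cells, we write $X(R)$ for the sum of its values on $R$, and we use the norm
$$\norm{X}=\max_{R\in\cR}|X(R)|.$$
Sets of cells are identified with their indicator functions, and $U$ is the constant function $1/k$.

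We need two classical results. The second expresses the total unimodularity of bipartite incidence matrices.

\begin{theorem}[Hoeffding~\cite{Hoe63}]\label{thr:hoeffding}
Let $\beta$ be real. If a random variable $X$ takes values in an interval of length $c$, then $\E e^{\beta(X-\E X)}\le e^{\beta^2c^2/8}$. If $X$ is the size of the intersection of a fixed set with a uniformly random $s$-subset of a finite set, then $\E e^{\beta(X-\E X)}\le e^{\beta^2s/8}$.
\end{theorem}

\begin{theorem}[Hoffman and Kruskal~\cite{HK56}]\label{thr:integral}
Every nonnegative real matrix $X$ is the expectation of a random nonnegative integer matrix, each of whose row and column sums is the floor or the ceiling of the corresponding sum of $X$.
\end{theorem}

\section{On spreading the cells of a clique over all rectangles}\label{sec:rounding}

\subsection{Preliminary explanation}

Suppose that a vertex $v$ has at most $d$ earlier neighbours, and that their matchings have been chosen. Call the cells of these matchings \emph{taken}, and all other cells \emph{free}. By Hall's theorem~\cite{Hal35}, the packing extends to $v$ unless some rectangle $J\times C$ with $C\subseteq L(v)$ and $|J|+|C|>k$ consists of taken cells only. A row or column holds at most $d$ taken cells, so such a rectangle satisfies $k-d<|J|,|C|\le d$. For $k=2d-1$ it is the Latin square of order $d$ that is counted in~\cite{CH} and avoided in~\cite{KMZ}. Figure~\ref{fig:latin} shows the case $d=2$.

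\begin{figure}[h]
$$\begin{array}{c|ccccc}
 &1&2&3&4&5\\ \hline
c_1&u_1&u_2&\cdot&\cdot&\cdot\\
c_2&u_2&u_1&\cdot&\cdot&\cdot\\
c_3&\cdot&\cdot&u_1&u_2&\cdot
\end{array}$$
\caption{The cells taken by two vertices $u_1,u_2$. The Latin square in the top left corner prevents an extension to a common neighbour with list $\{1,2,5\}$.}\label{fig:latin}
\end{figure}

When $k=(1+\varepsilon)d$, only large rectangles can be obstructions, so we try to spread the taken cells evenly. A random matching is well spread over any given rectangle. However, in a huge graph unlikely events do occur, and any unevenness is inherited by later vertices.

We therefore first give each vertex a selection, which is allowed to have a few conflicts and which also has cells in the columns outside its list. The advantage is that all columns then obey the same linear recursion. The selections are turned into matchings afterwards.

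\subsection{Rounding at a single vertex}

The next lemma provides a random selection that is exactly unbiased, is concentrated on every rectangle, and nearly contains a matching of size $k$ on a prescribed list.

\begin{lemma}\label{lem:rounding}
Let $A$ be a set with exactly $a\ge1$ cells in every column, let $P=A/a$, and let $L$ be a set of $k$ colours. There is a random selection $\lambda\subseteq A$ such that
\begin{enumerate}
\item\label{itm:mean} $\E\lambda=P$,
\item\label{itm:mgf} $\E\exp\big(\beta(\lambda-P)(R)\big)\le\exp\big(\beta^2k^{5/4}/2\big)$ for every $R\in\cR$ and every real $\beta$, and
\item\label{itm:missed} the expected number of $i\in[k]$ for which $\lambda$ has no cell in $\{i\}\times L$ is at most
$$2\norm{P-U}+k\sqrt{2k^{3/4}/a}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\lceil k^{1/4}\rceil\le 2k^{1/4}$, and split $[k]$ into $b\le 2k^{3/4}$ blocks $I_1,\ldots,I_b$ of size at most $h$. Let $a_j(x)$ be the number of cells of $A$ in $I_j\times\{x\}$. We construct $\lambda$ in two rounds.

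In the first round, every colour $x\in[k^2]$ independently picks a block, taking $I_j$ with probability $a_j(x)/a$. If $x$ picks $I_j$, we let $P'$ be $1/a_j(x)$ on the cells of $A$ in $I_j\times\{x\}$, and zero on the rest of column $x$. Then every column of $P'$ has sum $1$, and $\E P'=P$.

For the second round, let $L_j$ be the set of colours of $L$ that picked $I_j$, and let $L'_j$ consist of its $\min\{|L_j|,|I_j|\}$ smallest elements. Partition $[k^2]$ into \emph{pieces}, namely the nonempty sets $L_j'$ and a singleton for each remaining colour. Independently for each piece, apply Theorem~\ref{thr:integral} to the columns of $P'$ in that piece. This gives a random selection $\lambda$ whose expectation, given the first round, is $P'$. Hence $\lambda\subseteq A$ and \eqref{itm:mean} holds.

Fix $R=J\times C$. Given the first round, $(\lambda-P')(R)$ is a sum of independent centred variables, one for each piece. The variable of a piece $W$ lies in an interval of length $|W\cap C|\le h$, so the squares of these lengths sum to at most $hk$. Also, $(P'-P)(R)$ is a sum of at most $k$ independent centred variables, each in an interval of length $1$. Applying Theorem~\ref{thr:hoeffding} to both rounds bounds the expectation in \eqref{itm:mgf} by $\exp(\beta^2(hk+k)/8)\le\exp(\beta^2k^{5/4}/2)$.

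To prove \eqref{itm:missed}, for $i\in I_j$ put
$$r_i=P(\{i\}\times L),\qquad r_i'=P'(\{i\}\times L),\qquad s_i=P'(\{i\}\times L_j').$$
Given the first round, the number of cells of $\lambda$ in $\{i\}\times L'_j$ is $\lfloor s_i\rfloor$ or $\lceil s_i\rceil$ and has mean $s_i$. So it is zero with probability $(1-s_i)^+$. We have $s_i\le r_i'$ and
$$\sum_{i\in I_j}(r_i'-s_i)=(|L_j|-|I_j|)^+=\Big(\sum_{i\in I_j}(r_i'-1)\Big)^+\le\sum_{i\in I_j}(r_i'-1)^+.$$
It follows that $\sum_{i\in I_j}(1-s_i)^+\le\sum_{i\in I_j}|r_i'-1|$. The expectation in \eqref{itm:missed} is therefore at most
$$\sum_i|r_i-1|+\sum_i\E|r_i'-r_i|.$$
The first sum is at most $2\norm{P-U}$, as one sees by treating the rows with $r_i>1$ and those with $r_i<1$ separately. For the second sum, the independence of the columns gives
$$\sum_i\operatorname{Var}(r_i')\le\sum_{x\in L}\E\sum_iP'(i,x)^2=\sum_{x\in L}\ \sum_{j\colon a_j(x)>0}\frac{a_j(x)}{a}\cdot\frac1{a_j(x)}\le\frac{kb}{a}.$$
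By the Cauchy--Schwarz inequality, the second sum is at most $k\sqrt{b/a}$.
\end{proof}

\subsection{Counting the biased rectangles}

Each vertex $u$ will have a rounding error $Z_u$, of the form $\lambda-P$. For a set $S$ of vertices we write $Z_S=\sum_{u\in S}Z_u$. The following quantity is a weighted count of the rectangles on which the errors of $S$ reinforce each other.

\begin{definition}
The \emph{weight} of a set $S$ of vertices is
$$w(S)=\frac1{|\cR|}\sum_{R\in\cR}\cosh\big(k^{-3/8}Z_S(R)\big).$$
We call $S$ \emph{balanced} if $w(S)\le\exp(3|S|\sqrt k\log k)$, and \emph{small} if $|S|\le\lceil\sqrt k\rceil$.
\end{definition}

Note that the empty set is balanced. We keep track of small sets only, since there are few enough of them for a union bound.

\begin{lemma}\label{lem:weight}
Let $B$ be a set of fewer than $k$ vertices, all of whose small subsets are balanced.
\begin{enumerate}
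\item\label{itm:bound} We have $\norm{Z_B}\le 20k^{15/8}\log k$.
\item\label{itm:step} Let $v\notin B$ and $Z_v=\lambda-P$, with $\lambda$ and $P$ as in Lemma~\ref{lem:rounding}. With probability at least $1-1/k$, all small subsets of $B\cup\{v\}$ are balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=\lceil\sqrt k\rceil\le2\sqrt k$. A small subset $S$ of $B$ satisfies
$$\tfrac12\exp\big(k^{-3/8}\norm{Z_S}\big)\le|\cR|\,w(S)\le k^{3k}\cdot k^{6k},$$
and so $\norm{Z_S}\le10k^{11/8}\log k$. Splitting $B$ into at most $2\sqrt k$ small sets proves \eqref{itm:bound}.

Now let $S\subseteq B$ with $|S|<K$. Lemma~\ref{lem:rounding}\,\eqref{itm:mgf} with $\beta=\pm k^{-3/8}$ gives $\E\,w(S\cup\{v\})\le e^{\sqrt k/2}w(S)$. By Markov's inequality, with probability at least $1-k^{-K}$ we have
$$w(S\cup\{v\})\le k^Ke^{\sqrt k/2}\,w(S)\le\exp(3\sqrt k\log k)\,w(S),$$
in which case $S\cup\{v\}$ is balanced. There are at most $k^{K-1}$ choices for $S$, which proves \eqref{itm:step}.
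\end{proof}

\section{On the accumulation of errors along a chordal graph}\label{sec:errors}

A new vertex chooses among the cells left over by its earlier neighbours. Its bias is therefore a negative multiple of the sum of their biases. With the triangle inequality alone, we would lose a factor of about $n/m$ at every step, in the notation below. The next lemma shows that this factor is in fact lost only once. Its proof bounds the sum over each clique by a concave function of the size of the clique, in the spirit of the analysis of the greedy rule for the carpool problem~\cite{AAN}.

\begin{lemma}\label{lem:averaging}
Let $n>m\ge1$ be integers, and let $H$ be a chordal graph with $\omega(H)\le n-m$, with a fixed simplicial ordering. Put $a_v=n-|N^-(v)|$. Suppose that vectors $y_v$ in a normed space satisfy
$$\Big\lVert y_v+\frac1{a_v}\sum_{u\in N^-(v)}y_u\Big\rVert\le\xi\qquad\text{for every } v\in V(H).$$
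Then every clique $S$ of $H$ satisfies
$$\Big\lVert\sum_{u\in S}y_u\Big\rVert\le\frac{\xi}{m}\,|S|\,(n-|S|).$$
\end{lemma}

\begin{proof}
Write $y_S=\sum_{u\in S}y_u$ and $\psi(s)=s(n-s)$. The statement is trivial for the empty clique, and we use induction on the position of the last vertex $v$ of $S$.

Let $S_0=S\setminus\{v\}$, which is a subset of $N^-(v)$, and let $S_1=N^-(v)\setminus S_0$. Both are cliques to which the induction hypothesis applies. Put $s=|S_0|$ and $a=a_v\ge m+1$. Then $|S_1|=n-a-s$, so $\psi(|S_1|)=\psi(s+a)$. By assumption, $y_S$ is within distance $\xi$ of
$$\Big(1-\frac1a\Big)y_{S_0}-\frac1a\,y_{S_1}.$$
Since $\psi(s+a)=\psi(s)+a(n-2s-a)$, we have
$$\Big(1-\frac1a\Big)\psi(s)+\frac1a\psi(s+a)=\psi(s)+n-2s-a=\psi(s+1)-(a-1).$$
We conclude that
$$\norm{y_S}\le\frac\xi m\big(\psi(s+1)-(a-1)\big)+\xi\le\frac\xi m\,\psi(s+1).\qedhere$$
\end{proof}

\section{The list packing number of chordal graphs}\label{sec:chordal}

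We now have the tools to prove the explicit bound, which we recall.

\begin{restated}
Let $T\ge 24$ and $m\ge T^{80T}$ be integers. Then every chordal graph $G$ with $\omega(G)\le T^2m$ satisfies $\pack(G)\le T(T+4)m$.
\end{restated}

Throughout this section we fix $T$, $m$, $G$ and a simplicial ordering of $G$, and we put
$$g=Tm,\qquad n=g+m,\qquad k=Tn+3g=T(T+4)m.$$
Thus $\omega(G)\le Tg<k$. By Lemma~\ref{lem:palette}, it suffices to find an $L$-packing for a given $k$-list-assignment $L$ with lists in $[k^2]$. As $k\ge T^{80T}$ and $T\ge24$, we have $\log k>6000$ and
\begin{equation}\label{eq:estimates}
m\ge\frac{k}{2T^2},\qquad g\ge\frac k{2T},\qquad T\le k^{1/1000},\qquad \log k\le k^{1/500}.
\end{equation}
For $0\le q\le T$, let $\alpha_q=k^{9/10}T^{4q}$. Then
\begin{equation}\label{eq:alpha}
\alpha_q\le\alpha_T\le k^{19/20}\le g/3.
\end{equation}

\subsection{Levels and pools}

The cells used to repair one selection may conflict with later selections, which then need more repairs themselves. To stop this feedback, we divide the vertices into levels and arrange that the damage only moves from lower levels to higher ones.

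Take a proper colouring of $G$ with $Tg$ colours, and group its colour classes into $T$ \emph{levels}, numbered $1,\ldots,T$, of $g$ classes each. A clique has at most $g$ vertices on each level. Every level receives its own \emph{pool} of cells, and one further pool serves as a reserve. Put $n_q=n$ for $q\in[T]$, and $n_{T+1}=3g$.

\begin{lemma}\label{lem:pools}
The cells can be partitioned into sets $Q_1,\ldots,Q_{T+1}$ such that each $Q_q$ has exactly $n_q$ cells in every column and satisfies $\norm{Q_q-n_qU}\le k^{7/4}$.
\end{lemma}

\begin{proof}
Independently in each column, take a uniformly random partition with these part sizes. For a fixed rectangle $R$, Theorem~\ref{thr:hoeffding} gives $\E\exp(\beta(Q_q-n_qU)(R))\le\exp(\beta^2k^2/8)$. Taking $\beta=\pm4k^{-1/4}$, we find that $|(Q_q-n_qU)(R)|>k^{7/4}$ has probability at most $2\exp(-2k^{3/2})$. There are at most $(T+1)k^{3k}$ pairs $(q,R)$, so a union bound finishes the proof.
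\end{proof}

Fix such a partition. We process the vertices in order, and give each vertex $u$ a selection $\lambda_u$ and a matching $\sigma_u\subseteq[k]\times L(u)$ of size $k$. If $u$ has level $p$, we let $B_u$ be the set of vertices of level $p$ in $N^-(u)$, and we define
$$A_u=Q_p\setminus\bigcup_{u'\in B_u}\lambda_{u'},\qquad a_u=n-|B_u|,\qquad P_u=A_u/a_u,\qquad Z_u=\lambda_u-P_u.$$
The cells of $\sigma_u\setminus\lambda_u$ are called the \emph{stray} cells of $u$. We maintain the following invariants for all processed vertices $u$.
\begin{enumerate}[label=(I\arabic*),leftmargin=*]
\item\label{inv:proper} We have $\lambda_u\subseteq A_u$, and $\sigma_u$ is disjoint from $\sigma_{u'}$ for every $u'\in N^-(u)$.
\item\label{inv:balanced} Every small clique of processed vertices is balanced.
\item\label{inv:total} If $u$ has level $p$, then $u$ has at most $\alpha_p$ stray cells.
\item\label{inv:pool} For every $q\in[T]$, at most $3T\alpha_{q-1}$ stray cells of $u$ lie in $Q_q$.
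\end{enumerate}

Let $v$ be the next vertex to be processed, and let $p$ be its level. As before, a cell is taken if it lies in $\sigma_u$ for some $u\in N^-(v)$, and free otherwise.

By~\ref{inv:proper}, the selections of adjacent vertices on the same level are disjoint subsets of their pool. Hence, for $u=v$ and for every processed $u$, the set $A_u$ has exactly $a_u$ cells in every column. Moreover $a_u\ge m+1$, because $|B_u|\le g-1$.

\subsection{Choosing the selection}

\begin{lemma}\label{lem:uniform}
We have $\norm{P_v-U}\le82T^3k^{7/8}\log k$.
\end{lemma}

\begin{proof}
Let $H$ be the subgraph induced by $v$ and the processed vertices of level $p$. Then $\omega(H)\le g=n-m$. For $u\in V(H)$, put $y_u=P_u-Q_p/n$. Using $a_uP_u=Q_p-\sum_{u'\in B_u}\lambda_{u'}$ and $\lambda_{u'}=P_{u'}+Z_{u'}$, we obtain
$$a_uy_u=\frac{|B_u|}{n}Q_p-\sum_{u'\in B_u}P_{u'}-Z_{B_u}=-\sum_{u'\in B_u}y_{u'}-Z_{B_u}.$$
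By~\ref{inv:balanced} and Lemma~\ref{lem:weight}\,\eqref{itm:bound}, the hypothesis of Lemma~\ref{lem:averaging} holds with $\xi=20k^{15/8}(\log k)/m$. We apply that lemma to the clique $\{v\}$. Since $n\le2Tm$, the estimates~\eqref{eq:estimates} give
$$\norm{y_v}\le\frac{\xi n}{m}\le80T^3k^{7/8}\log k.$$
It remains to add $\norm{Q_p/n-U}\le k^{7/4}/n\le2Tk^{3/4}$.
\end{proof}

\begin{lemma}\label{lem:selection}
There is a selection $\lambda_v\subseteq A_v$ that preserves~\ref{inv:balanced} and contains a matching $M\subseteq[k]\times L(v)$ of free cells with $|M|\ge k-\alpha_p/3$.
\end{lemma}

\begin{proof}
Choose $\lambda_v$ at random according to Lemma~\ref{lem:rounding}, applied to $A_v$ and $L(v)$. Let $Y_1$ be the number of rows $i$ for which $\lambda_v$ has no cell in $\{i\}\times L(v)$. By Lemma~\ref{lem:uniform} and~\eqref{eq:estimates},
$$\E Y_1\le164T^3k^{7/8}\log k+2Tk^{7/8}\le T^5k^{7/8}\log k\le\alpha_0.$$

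Let $Y_2$ be the number of taken cells in $\lambda_v$. Suppose that a cell of $A_v$ lies in $\sigma_u$ for some $u\in N^-(v)$. It cannot lie in $\lambda_u$, since $\lambda_u$ is either contained in another pool or was removed in the definition of $A_v$. So it is a stray cell of $u$ in $Q_p$. By~\ref{inv:pool}, the set $A_v$ contains at most $T^2m\cdot3T\alpha_{p-1}$ taken cells. Each of them belongs to $\lambda_v$ with probability $1/a_v\le1/m$, so $\E Y_2\le3T^3\alpha_{p-1}$.

By Markov's inequality and $T\ge24$, with probability at least $1/2$ we have
$$Y_1+Y_2\le8T^3\alpha_{p-1}\le\alpha_p/3.$$
Every new clique in~\ref{inv:balanced} is a subset of $N^-(v)\cup\{v\}$. So by Lemma~\ref{lem:weight}\,\eqref{itm:step}, this invariant is preserved with probability at least $1-1/k$. Fix an outcome for which both events occur.

For all but at most $Y_1+Y_2$ rows $i$, there is a free cell of $\lambda_v$ in $\{i\}\times L(v)$. Pick one in each such row. These cells lie in different columns because $\lambda_v$ is a selection, so they form the required matching.
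\end{proof}

\subsection{Completing the matching}

We extend $M$ using cells from pools that are as high as possible. A \emph{line} is a row $\{i\}\times L(v)$ or a column $[k]\times\{x\}$ with $x\in L(v)$. Every line contains at least $k-Tg\ge g$ free cells. We may therefore define the \emph{height} of a line as the largest $q\in[T+1]$ such that the line has at least $g$ free cells in $Q_q\cup\dots\cup Q_{T+1}$.

The point of the next lemma is that its bound involves only the levels strictly below $q$.

\begin{lemma}\label{lem:height}
For every $q\in[T]$, at most $3T\alpha_{q-1}$ lines have height at most $q$.
\end{lemma}

\begin{proof}
Let $Q=Q_{q+1}\cup\dots\cup Q_{T+1}$. This set has $(T-q)n+3g\ge(T-q+3)g$ cells in every column. Let $J$ be the set of rows of height at most $q$. By Lemma~\ref{lem:pools}, the rectangle $J\times L(v)$ contains at least
$$(T-q+3)g|J|-Tk^{7/4}$$
cells of $Q$. These cells are of three kinds.
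\begin{itemize}
\item Free cells. Each row of $J$ has fewer than $g$ of them.
\item Cells taken by a vertex of level at least $q$. The clique $N^-(v)$ has at most $(T-q+1)g$ such vertices, and each of them takes one cell per row.
\item Cells taken by a vertex $u$ of level less than $q$. As $\lambda_u$ is disjoint from $Q$, these are stray cells of $u$. By~\ref{inv:total}, there are at most $Tg\,\alpha_{q-1}$ of them in total.
\end{itemize}
Comparing the two counts gives $g|J|\le Tg\,\alpha_{q-1}+Tk^{7/4}$. Since $Tk^{7/4}/g\le2T^2k^{3/4}\le\alpha_0$, we obtain $|J|\le2T\alpha_{q-1}$.

The same count applies to the columns of height at most $q$, now without the term $Tk^{7/4}$. So there are at most $T\alpha_{q-1}$ such columns.
\end{proof}

\begin{figure}[h]
$$\begin{array}{c|ccc}
 &x_1&x_2&x\\ \hline
i&\cdot&\cdot&\cdot\\
i_1&\bullet&\cdot&\cdot\\
i_2&\cdot&\bullet&\cdot
\end{array}
\qquad\longrightarrow\qquad
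\begin{array}{c|ccc}
 &x_1&x_2&x\\ \hline
i&\bullet&\cdot&\cdot\\
i_1&\cdot&\bullet&\cdot\\
i_2&\cdot&\cdot&\bullet
\end{array}$$
\caption{The exchange that covers row $i$ and column $x$. The new cell $(i_1,x_2)$ lies in the reserve.}\label{fig:exchange}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thr:explicit}]
Take $\lambda_v$ and $M$ from Lemma~\ref{lem:selection}, and let $z=k-|M|\le\alpha_p/3$. We enlarge the matching by $z$ exchanges, each of which removes two cells of $M$ and adds three free cells, as in Figure~\ref{fig:exchange}. A cell of $M$ is \emph{intact} as long as it has not been removed. At any stage, at most $3z$ rows and at most $3z$ columns of $[k]\times L(v)$ have no intact cell, and $3z\le g/3$ by~\eqref{eq:alpha}.

Let $i\in[k]$ and $x\in L(v)$ be a row and a column that the current matching misses. Call a cell in one of these two lines \emph{admissible} for that line if it is free and lies in a pool whose index is at least the height of the line. Each of the two lines has at least $g$ admissible cells. Let
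\begin{align*}
E_1&=\{(i_1,x_1)\text{ intact} : (i,x_1)\text{ is admissible for row } i\},\\
E_2&=\{(i_2,x_2)\text{ intact} : (i_2,x)\text{ is admissible for column } x\}.
\end{align*}
Both sets have size at least $2g/3$. Hence there are disjoint subsets $E_1'\subseteq E_1$ and $E_2'\subseteq E_2$, each of size $\lfloor g/3\rfloor\ge g/4$.

Let $J$ be the set of rows of $E_1'$, and $C$ the set of columns of $E_2'$. By Lemma~\ref{lem:pools} and~\eqref{eq:estimates}, the number of cells of $Q_{T+1}$ in $J\times C$ is at least
$$\frac{3g}{k}\cdot\frac{g^2}{16}-k^{7/4}\ge\frac{k^2}{T^5}-k^{7/4}>k^{39/20}.$$
No selection meets $Q_{T+1}$, so every taken cell of $Q_{T+1}$ is a stray cell of a vertex in $N^-(v)$. By~\ref{inv:total} and~\eqref{eq:alpha}, there are at most $k\alpha_T\le k^{39/20}$ of these. Thus $J\times C$ contains a free cell $(i_1,x_2)\in Q_{T+1}$. Let $(i_1,x_1)\in E_1'$ and $(i_2,x_2)\in E_2'$ be the corresponding intact cells, which are distinct. Replacing them by
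$$(i,x_1),\qquad(i_1,x_2),\qquad(i_2,x)$$
gives a matching of free cells that additionally covers row $i$ and column $x$.

After $z$ exchanges we have a matching $\sigma_v\subseteq[k]\times L(v)$ of $k$ free cells, so~\ref{inv:proper} holds for $v$. Invariant~\ref{inv:balanced} holds by the choice of $\lambda_v$. Every stray cell of $v$ is one of the $3z\le\alpha_p$ added cells, which gives~\ref{inv:total}.

Finally, consider an added cell in $Q_q$ with $q\in[T]$. It is not the middle cell of an exchange. So it was chosen as an admissible cell for a line missed by $M$, and this line has height at most $q$. Each missed line is treated only once, so Lemma~\ref{lem:height} gives~\ref{inv:pool}.

The invariants can therefore be maintained until all vertices have been processed. By~\ref{inv:proper}, the matchings $\sigma_v$ then form an $L$-packing of $G$.
\end{proof}

\section{$t(d)=(1+o(1))d$}\label{sec:asymptotics}

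It remains to choose $T$ and $m$ in terms of the treewidth.

\begin{proof}[Proof of Theorem~\ref{thr:main}]
Adding edges does not decrease the list packing number, so we may assume that $G$ is chordal with $\omega(G)\le d+1$. Let
$$T=\Big\lfloor\frac{\log d}{100\log\log d}\Big\rfloor\qquad\text{and}\qquad m=\Big\lceil\frac{d+1}{T^2}\Big\rceil.$$
For large $d$ we have $24\le T\le\log d$, and hence $T^{80T}\le d^{4/5}\le m$. As $\omega(G)\le T^2m$, Theorem~\ref{thr:explicit} yields
$$\pack(G)\le\Big(1+\frac4T\Big)(d+1+T^2)=d+(400+o(1))\frac{d\log\log d}{\log d}.$$
Together with $t(d)\ge\pack(K_{d+1})\ge d+1$, this proves the theorem.
\end{proof}

A chordal graph $G$ has treewidth $\chi(G)-1$ and satisfies $\chi(G)=\chi_\ell(G)\le\pack(G)$, so Corollary~\ref{cor:chordal} follows. Pathwidth is at least treewidth, and $K_{d+1}$ has pathwidth $d$. Hence the maximum list packing number among graphs of pathwidth $d$ is also $(1+o(1))d$, and lists of this size suffice in the laboratory example.

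\section{Conclusion}\label{sec:conc}

With Theorem~\ref{thr:main}, the extremal values of all four parameters in Table~\ref{tab:values} are known asymptotically. The factor two caused by Latin squares is unavoidable for correspondence packing, and it disappears for list packing. In the proof, this difference enters through the fact that a cell has the same meaning at all vertices of a clique.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
parameter & $\chi_\ell$ & $\pack$ & $\chi_c$ & $\chi_c^\star$\\
\hline
maximum & $d+1$ & $(1+o(1))d$ & $d+1$ & $2d$\\
\hline
\end{tabular}
\end{center}
\caption{The maximum of each parameter over all graphs of treewidth $d$.}\label{tab:values}
\end{table}

The second-order term of $t(d)$ remains open. The errors in Sections~\ref{sec:rounding} and~\ref{sec:errors} save a power of $k$. Our final bound is weaker because the number of stray cells may grow by a polynomial factor in $T$ on each of the $T$ levels.

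\begin{problem}
Prove that $t(d)\le d+O(d^{1-c})$ for some constant $c>0$.
\end{problem}

We know of no lower bound better than the value $d+2$ from~\cite{KMZ}, so much more could be true.

\begin{question}
Is $t(d)-d$ bounded?
\end{question}

Lastly, Lemmas~\ref{lem:palette} and~\ref{lem:averaging} both rely on the earlier neighbours of a vertex forming a clique. Our argument therefore does not address the maximum list packing number of general $d$-degenerate graphs, which is also raised in~\cite{KMZ}.

\end{document}
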